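\documentclass{amsart}

\usepackage{amssymb,times}
\usepackage[text={6.5in,9in},centering]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\overline{M}}
\renewcommand{\H}{\overline{H}}
\newcommand{\mg}[1]{\M_g^{\leqslant #1}}
\newcommand{\mgn}[1]{\M_{g,n}^{\leqslant #1}}
\newcommand{\hg}[1]{\H_g^{\leqslant #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\DeclareMathOperator{\asn}{asn}
\DeclareMathOperator{\ccd}{ccd}
\DeclareMathOperator{\ce}{ce}

\title[Lower bounds for the cohomological excess]{A short proof of the
  lower bound for the cohomological excess of certain moduli spaces of
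  curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Let $\mgn{k}$ be the moduli space of stable $n$-pointed curves of
  genus $g\geq 2$ with at most $k$ rational components. Chaudhuri
  proved that $\mg{0}$ has cohomological excess at least $g-1$. We
  deduce this from Bertini's theorem and one Mayer--Vietoris sequence.
  The same argument gives the lower bound $g-1+k$ for $\mgn{k}$
  whenever $0\leq k\leq 2g-2+n$. We also reprove Chaudhuri's
  non-vanishing result in degree $3g-2$ on the hyperelliptic locus, by
  writing down two submanifolds which meet in a single point.
\end{abstract}

\maketitle

\section{Introduction}

The question considered here goes back to the following conjecture of
Looijenga.

\begin{conjecture}
  For $g\geq 2$, the variety $M_g$ is a union of $g-1$ affine open
  subsets.
\end{conjecture}

For $g\leq 5$ this is a theorem of Fontanari and Pascolutti \cite{FP}.
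There is a companion problem for the open subsets
$\mgn{k}\subset\M_{g,n}$ of Graber and Vakil \cite{GV}, which consist
of the stable curves with at most $k$ components of geometric genus
$0$. Roth and Vakil \cite{RV} predict that their affine stratification
number $\asn$ is at most $g-1+k$, and Mondello \cite{M} has confirmed
the vanishing of cohomology with local coefficients that this would
imply. The corresponding statement for constructible sheaves uses an
invariant due to Looijenga \cite{L}. Our varieties are complex, and
cohomology refers to the Euclidean topology.

\begin{definition}
  Let $\ccd(W)$ be the largest degree in which some constructible
  sheaf on the variety $W$ has non-zero cohomology. The
  \textbf{cohomological excess} of a variety $X$ is
  \begin{equation*}
    \ce(X)=\max\{\ccd(W)-\dim W \mid
    \emptyset\neq W\subset X \text{ Zariski closed}\}.
  \end{equation*}
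\end{definition}

\begin{conjecture}
  \label{conj:ce}
  $\ce(\mgn{k})\leq g-1+k$.
\end{conjecture}

(This bound is asserted in the preprint \cite[Theorem~0.6]{L}. We
follow \cite{C} in treating it as a conjecture, and we make no use of
it.)

Chaudhuri \cite{C} showed that the bound cannot be lowered when
$k=n=0$. Let $\H_g\subset\M_g$ be the closure of the hyperelliptic
locus, let $\pi:\M_{0,2g+2}\to\H_g$ be the quotient by $S_{2g+2}$, and
let $\L$ be the restriction of $\pi_*\C$ to $\hg{0}=\H_g\cap\mg{0}$.
The following is \cite[Lemma~1.5]{C}.

\begin{lemma}
  \label{lem:main}
  For $g\geq 2$ we have $H^{3g-2}(\hg{0},\L)\neq 0$, while
  $H^j(\hg{0},\L)=0$ for all $j>3g-2$.
\end{lemma}

As $\dim\H_g=2g-1$, it gives $\ce(\mg{0})\geq g-1$, which is the main
theorem of that paper \cite[Theorem~1.6]{C} and the case $k=n=0$ of
the next statement.

\begin{theorem}
  \label{thm:main}
  Let $g\geq 2$, $n\geq 0$ and $0\leq k\leq 2g-2+n$. Then
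  $\ce(\mgn{k})\geq g-1+k$.
\end{theorem}

The only earlier proof of Chaudhuri's theorem that we know is the
original one. It compares two spectral sequences, identifies a
differential by means of the cobar construction of the gravity operad,
and evaluates that differential in the Lyndon basis of a free Lie
superalgebra. We prove Theorem~\ref{thm:main} and Lemma~\ref{lem:main}
without these tools, and independently of each other.

The theorem is proved in Section~\ref{sec:excess}. For $k=n=0$ the
point is that the irreducible rational curves with $g$ nodes fill out a
dense subset of a component of $\M_g\setminus\mg{0}$ of codimension
$g$. A general $g$-dimensional slice of $\mg{0}$ therefore has more
than one end, and so it has cohomology in degree $2g-1$. The lemma is
proved in Section~\ref{sec:hyper}, where we find a copy of
$(S^1)^{g-1}\times S^{2g-1}$ in $\pi^{-1}(\hg{0})$ which crosses a
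properly embedded $g$-cell exactly once.

Several ingredients have precedents. Lemma~\ref{lem:ends} is the
topological counterpart of a classical connectedness theorem for
coherent cohomological dimension \cite[Chapter~III, \S3]{H}, and
Proposition~\ref{prop:slice} extends the fact that the complement of a
dense affine open set has pure codimension one
\cite[Section~2]{RV}. The count of nodes in
Proposition~\ref{prop:nodes}, its use for the vanishing half of
Lemma~\ref{lem:main}, and the choice of the two strata at which we
place our submanifolds all come from \cite{C}. Pairing tori with cells
of real configurations is a standard device for configuration spaces;
see \cite{FN} for the cells and \cite{S} for the tori.

\medskip

\noindent\emph{Remark.} The range of $k$ in Theorem~\ref{thm:main}
covers the whole filtration, because $\mgn{2g-2+n}=\M_{g,n}$. In this
range Conjecture~\ref{conj:ce}, if true, is thus an equality. The same
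holds for the conjecture of Roth and Vakil, since $\ce\leq\asn$
\cite[Proposition~1.4]{L}.

\section{Preliminaries}

From now on $g\geq 2$, and homology and cohomology have coefficients
in $\C$ unless a sheaf is named.

\subsection{Dual Graphs}
\label{subsec:graphs}

We use the standard stratification of the irreducible projective
variety $\M_{g,n}$; see \cite[Chapter~XII]{ACG}. The \textbf{dual
  graph} $G$ of a stable curve has a vertex $v$ for each component,
labelled by its geometric genus $g_v$, an edge for each node, and a
leaf for each marked point. The number of edges is
\begin{equation}
  \label{eq:genus}
  \delta=g-1+\sum_v(1-g_v).
\end{equation}
The curves with dual graph $G$ form an irreducible locally closed
\textbf{stratum} $M_G$ of codimension $\delta$. The closure of a
stratum is a union of strata, and $M_G\subset\M_{G'}$ exactly when
$G'$ arises from $G$ by contracting edges. Here contracting a loop
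raises the genus of its vertex by $1$, and contracting any other edge
merges two vertices and adds their genera. The variety $\M_{0,m}$ is
smooth, and its strata, being products of spaces $M_{0,l}$, are smooth
and affine.

\subsection{Top Homology}

For an irreducible variety $V$ of dimension $c$,
\begin{equation}
  \label{eq:top}
  H_{2c}(V)\cong\C \ \text{ if $V$ is compact},\qquad
  H_{2c}(V)=0 \ \text{ otherwise}.
\end{equation}
Indeed, triangulate $V$ with the singular locus as a subcomplex. The
smooth locus is a connected oriented manifold, so a $2c$-cycle has the
same coefficient on every positively oriented $2c$-simplex. The sum of
these simplices has zero boundary, and it is finite only when $V$ is
compact.

\section{Cohomological Excess}
\label{sec:excess}

\subsection{A General Slice}

\begin{lemma}
  \label{lem:ends}
  Let $V$ be an irreducible projective variety of dimension $c$, and
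  let $F\subset V$ be a disconnected Zariski closed subset. Then
  $H^{2c-1}(V\setminus F)\neq 0$.
\end{lemma}

\begin{proof}
  Write $F=F_1\sqcup F_2$ with both parts closed and non-empty. The
  open sets $V\setminus F_1$ and $V\setminus F_2$ cover $V$, so there
  is a Mayer--Vietoris sequence
  \begin{equation*}
    H_{2c}(V\setminus F_1)\oplus H_{2c}(V\setminus F_2)
    \longrightarrow H_{2c}(V)\longrightarrow H_{2c-1}(V\setminus F).
  \end{equation*}
  By \eqref{eq:top} the first term is $0$ and the second is $\C$.
  Hence the third term is non-zero, and so is its dual.
\end{proof}

\begin{proposition}
  \label{prop:slice}
  Let $Y$ be an irreducible projective variety, and let $Z\subset Y$
  be a Zariski closed subset with more than one point. If $Z$ has an
  irreducible component of codimension $c\geq 1$ in $Y$, then
  $\ce(Y\setminus Z)\geq c-1$.
\end{proposition}

\begin{proof}
  Call this component $T$, and put $t=\dim T$. Embed $Y$ in a
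  projective space, and let $V$ be its intersection with $t$ general
  quadrics. By Bertini's theorem $V$ is irreducible of dimension $c$,
  and $V\cap T$ consists of $2^t\deg T$ distinct points. These points
  are isolated in $V\cap Z$, because the other components of $Z$ meet
  $T$ in a set of dimension less than $t$, which $V$ avoids.

  The set $V\cap Z$ has at least two points: for $t>0$ this follows
  from the count just made, and for $t=0$ we have $V\cap Z=Z$. So
  $V\cap Z$ is disconnected. By Lemma~\ref{lem:ends}, the closed
  subvariety $W=V\setminus Z$ of $Y\setminus Z$ satisfies
  $\ccd(W)-\dim W\geq(2c-1)-c=c-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $k=2g-2+n$, then $\mgn{k}$ is projective of dimension $g-1+k$, and
the claim follows from \eqref{eq:top}. Assume that $k<2g-2+n$, and let
$Z=\M_{g,n}\setminus\mgn{k}$. This is the closed union of the strata
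whose graphs have at least $k+1$ vertices of genus $0$. Among these
graphs are the trivalent ones, with $2g-2+n$ vertices of genus $0$.
Trivalent graphs exist both with and without loops, so $Z$ has more
than one point.

Choose a stable graph $G$ with exactly $k+1$ vertices, all of genus
$0$. For $k=0$ this is a single vertex with $g$ loops and $n$ leaves.
In general it is obtained from a trivalent graph by contracting all
but $k$ edges of a spanning tree. Then $M_G\subset Z$, and $M_G$ has
codimension $g+k$ by \eqref{eq:genus}.

Contracting a non-empty set of edges of $G$ either lowers the number
of vertices or gives some vertex positive genus. In both cases at most
$k$ vertices of genus $0$ remain. Thus $M_G$ lies in the closure of no
other stratum of $Z$, which means that $\M_G$ is an irreducible
component of $Z$. Proposition~\ref{prop:slice}, with $c=g+k$, now
gives the theorem. \qed

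\section{The Hyperelliptic Locus}
\label{sec:hyper}

Put $X=\pi^{-1}(\hg{0})$. This is an open subset of $\M_{0,2g+2}$,
hence an oriented manifold of real dimension $4g-2$. Since $\pi$ is
finite,
\begin{equation}
  \label{eq:push}
  H^\bullet(\hg{0},\L)\cong H^\bullet(X).
\end{equation}

\subsection{Strata}

We recall the description of $\pi$ by admissible covers
\cite[Section~4]{HM}, \cite[Section~2]{AL}. Let $D$ be a stable curve
of genus $0$ with $2g+2$ marked points. A node of $D$ is \textbf{odd}
or \textbf{even} according to the parity of the number of marked
points on either side of it. Over each component of $D$, the
admissible double cover $\widetilde D\to D$ is the smooth double cover
branched at the marked points and the odd nodes. It has one node above
each odd node and two above each even node. The curve $\pi(D)$ is the
stable model of $\widetilde D$. In particular, $X$ is a union of
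strata.

\begin{proposition}
  \label{prop:nodes}
  A curve $D\in X$ has at most $g-1$ nodes.
\end{proposition}

\begin{proof}
  Let $E$ be a rational component of $\widetilde D$, lying over the
  component $P$ of $D$. Then $P$ has $0$ or $2$ branch points. In the
  first case $P$ has no marked points, so $P$ and $E$ each carry at
  least three nodes. In the second case $P$ also carries at least one
  even node, by stability, and each even node gives two nodes on $E$.
  Hence $E$ is unstable only if $P$ carries exactly two marked points
  and one node. No two such components $P$ meet, since $2g+2>4$, and
  contracting $E$ replaces the two nodes above the node of $P$ by one.

  So $D$ has no more nodes than $\pi(D)$. All components of $\pi(D)$
  have positive genus, so it has at most $g-1$ nodes by
  \eqref{eq:genus}.
\end{proof}

\subsection{A Chart}

Name the marked points $0,\infty,x_1,y_1,\ldots,x_g,y_g$. We allow
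$x_i$ to collide with $y_i$, and forbid all other collisions:
\begin{equation*}
  U=\bigl\{(x,y)\in(\C^*)^g\times(\C^*)^g \bigm| x_1=1,\
  \{x_i,y_i\}\cap\{x_j,y_j\}=\emptyset \text{ for } i\neq j\bigr\}.
\end{equation*}
Let $z$ be the coordinate on $\P^1$. Blowing up $U\times\P^1$ along
the disjoint loci $\{z=x_i=y_i\}$ produces a family of stable pointed
curves over $U$. Where $x_i=y_i$, these two marked points lie on a
rational tail attached at $z=x_i$. The resulting map
$U\to\M_{0,2g+2}$ is injective, as contracting the tails recovers
$(x,y)$. Both spaces are complex manifolds of dimension $2g-1$, so the
map is an open embedding, and we regard $U$ as a subset of
$\M_{0,2g+2}$.

Suppose that $x_i=y_i$ for exactly $m$ indices. The $m$ nodes are
even, so $\pi(x,y)$ is irreducible, and its normalization is a double
cover of $\P^1$ with $2g+2-2m$ branch points. Its geometric genus is
$g-m$. Therefore
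\begin{equation}
  \label{eq:chart}
  U\cap X=\{(x,y)\in U \mid x\neq y\}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:main}}

By \eqref{eq:push} we may work with $H^\bullet(X)$. We begin with the
non-vanishing. Write $\|\cdot\|$ for the Euclidean norm on $\C^g$, and
set
\begin{equation*}
  A=\bigl\{(x,y)\in\C^g\times\C^g \bigm| x_1=1,\
  |x_i|=i \text{ for } i\geq 2,\ \|y-x\|=\tfrac13\bigr\}
  \cong(S^1)^{g-1}\times S^{2g-1}.
\end{equation*}
On $A$, both $|x_i|$ and $|y_i|$ lie in $[i-\frac13,i+\frac13]$. These
intervals are disjoint and do not contain $0$, so $A\subset U$. By
\eqref{eq:chart}, $A$ is a compact orientable submanifold of $X$ of
dimension $3g-2$.

Next, consider
\begin{align*}
  \Sigma&=\{(x,y)\in U \mid x_1\neq y_1,\ x_i=y_i \text{ for }
  i\geq 2\}\cong M_{0,g+3},\\
  B&=\{(x,y)\in\Sigma \mid x,y\in\R^g,\ 1<y_1<x_2<\cdots<x_g\}
  \cong\R^g.
\end{align*}
The set $\Sigma$ is an entire stratum of $X$, whose curves have $g-1$
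nodes. Any further degeneration has more nodes, so $\Sigma$ is closed
in $X$ by Proposition~\ref{prop:nodes}. On $\Sigma$ the numbers
$1,y_1,x_2,\ldots,x_g$ are distinct, so the inequalities defining $B$
may be replaced by weak ones. Hence the submanifold $B$ is a closed
subset of $X$. Once oriented, it has a Poincar\'e dual class
$\beta\in H^{3g-2}(X)$, and the value of $\beta$ on $A$ is the
intersection number of $A$ and $B$.

The smooth map
\begin{equation*}
  \phi:U\cap X\to\R^g,\qquad
  \phi(x,y)=\bigl(\|y-x\|,|x_2|,\ldots,|x_g|\bigr),
\end{equation*}
has $A$ as its fibre over $(\frac13,2,\ldots,g)$, and restricts on $B$
to the coordinate system $(y_1-1,x_2,\ldots,x_g)$. So $A$ and $B$ meet
in exactly one point, namely $x=(1,2,\ldots,g)$,
$y=(\frac43,2,\ldots,g)$. The intersection is transverse, since the
dimensions are complementary and $d\phi$ vanishes on the tangent space
of $A$ but is injective on that of $B$. Thus
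$\langle\beta,[A]\rangle=\pm1$, and $H^{3g-2}(X)\neq 0$.

For the vanishing, recall that a smooth affine variety of dimension
$d$ has no homology above degree $d$ \cite{AF}. By Poincar\'e duality
it has $H^i_c=0$ for $i<d$. Every stratum of $X$ is smooth and affine,
and by Proposition~\ref{prop:nodes} its dimension is at least
$(2g-1)-(g-1)=g$. Adding the strata one at a time, in order of
decreasing dimension, and using the long exact sequence for
$H^\bullet_c$, we get $H^i_c(X)=0$ for $i<g$. Therefore
$H^j(X)\cong H_c^{4g-2-j}(X)^*=0$ for $j>3g-2$. \qed

\end{document}
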